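\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[nameinlink]{cleveref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma]{lemma}
\declaretheorem[name=Corollary]{corollary}
\declaretheorem[name=Claim]{claim}
\declaretheorem[name=Fact]{fact}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\question}[1]{\begin{center}\fbox{\parbox{0.9\textwidth}{\centering #1}}\end{center}}

\title{Graph Spanners in Logarithmic Space and Logarithmic Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and this trade-off is optimal under Erd\H{o}s' girth conjecture. A spanning forest, which preserves only connectivity, can be found in logarithmic space by Reingold's theorem. The standard spanner constructions, however, either have $k$ dependent phases or compute distances up to $k$, and neither is known to be possible in logarithmic space when $k$ is unbounded. For the same reason, they take $O(k\log n)$ time on an exclusive-read PRAM with linearly many processors.

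In this paper we remove the dependence on $k$ in both models. We give a deterministic algorithm that, given an unweighted graph and any $k$, computes a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges in $O(\log n)$ space. For weighted graphs we obtain the same stretch and space with $O(n^{1+1/k}\log n)$ edges. For unweighted graphs the construction also gives a randomized EREW algorithm that runs in $O(\log n)$ time on linearly many processors. The main step is to run random shift clustering with edge lengths that grow with the logarithm of the degrees, so that only polynomially many walks are relevant.
\end{abstract}

\section{Introduction}
Reingold's theorem \cite{Rei08} places undirected connectivity in deterministic logarithmic space, and with it the computation of a spanning forest \cite{NT95}. Later work obtained small space algorithms for quantitative forms of connectivity, such as solving Laplacian systems \cite{MRSV17} and spectral sparsification \cite{DMVZ20}. Distances behave differently. Computing the distance between two vertices is $\mathsf{NL}$-complete even in undirected, unweighted graphs (see \cite{Tan07}). One may nevertheless hope to \emph{preserve} distances without being able to compute them. We study the following question:

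\question{How much space is needed to find a sparse subgraph that approximately preserves all distances?}

\paragraph{Spanners.}
A subgraph $H$ of $G=(V,E)$ is a \emph{$t$-spanner}, or has \emph{stretch} $t$, if
\[
d_H(u,v)\le t\cdot d_G(u,v)\qquad\text{for all }u,v\in V .
\]
The notion is due to Peleg and Sch\"affer \cite{PS89}. For each integer $k\ge1$ the greedy algorithm \cite{ADDJS93} finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and under Erd\H{o}s' girth conjecture some graphs have no asymptotically sparser one. At $k=\log n$ this gives linear size and logarithmic stretch.

\paragraph{Spanners in small space.}
The greedy algorithm is sequential, but two other constructions lend themselves to small space simulation. The algorithm of Baswana and Sen \cite{BS07} has $k$ phases, and simulating them one on top of the other takes $O(k\log n)$ space. The algorithm of Elkin and Neiman \cite{EN19}, which builds on the random shifts of \cite{MPX13,MPVX15}, needs only the distances that are at most $k$. Savitch's recursion \cite{Sav70} supplies these in $O(\log k\cdot\log n)$ space and $n^{O(\log k)}$ time. Both simulations are logarithmic for constant $k$ only. The second one meets a familiar obstacle: deciding whether a distance is at most $k$ includes directed reachability in graphs with $k+1$ layers, which is not known to be in $\mathsf{L}$ when $k$ is unbounded. We are not aware of any earlier logarithmic space algorithm that achieves even polylogarithmic stretch with $n\cdot\mathrm{polylog}(n)$ edges. This leaves the question:

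\question{Can the size and stretch of the greedy spanner be achieved in $O(\log n)$ space, for all $k$?}

The answer is positive, as we show in \Cref{sec:space}. Throughout, $k$ is part of the input and all hidden constants are absolute.

\begin{restatable}{theorem}{thmUnweighted}\label{thm:unweighted}
There is a deterministic algorithm that, given an unweighted, undirected $n$-vertex graph and an integer $k\ge1$, uses $O(\log n)$ space and outputs a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges.
\end{restatable}

In particular, an $O(\log n)$-spanner of linear size is computable in logarithmic space. The proof does not use Reingold's theorem. Combining the two gives spanners that are almost as sparse as a forest.

\begin{restatable}{corollary}{corUltra}\label{cor:ultra}
There is a deterministic algorithm that, given an unweighted, undirected $n$-vertex graph and an integer $t\in[1,n]$, uses $O(\log n)$ space and outputs an $O(t\log n)$-spanner with $n+O(n/t)$ edges.
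\end{restatable}

For weighted graphs the stretch and the space are unchanged, but our size bound exceeds that of the greedy spanner by a logarithmic factor. It does not depend on the weights.

\begin{restatable}{theorem}{thmWeighted}\label{thm:weighted}
There is a deterministic algorithm that, given a weighted, undirected $n$-vertex graph and an integer $k\ge1$, uses $O(\log n)$ space and outputs a $(2k-1)$-spanner with $O(n^{1+1/k}\log n)$ edges.
\end{restatable}

\paragraph{Exclusive-read parallel model.}
The EREW PRAM shows a similar gap. Spanning forests take $O(\log n)$ time with linearly many processors \cite{HZ01,CHL01}. In the spanner algorithms above, each of $k$ rounds has a vertex combine values from all its neighbors. A round takes logarithmic time without concurrent memory access, for a total of $O(k\log n)$, which is $O(\log^2n)$ for the sparsest spanners. In \Cref{sec:erew} we match the time bound for spanning forests.

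\begin{restatable}{theorem}{thmErew}\label{thm:erew}
There is a randomized EREW PRAM algorithm that, given an unweighted, undirected graph with $n$ vertices and $m$ edges and an integer $k\ge1$, runs in $O(\log n)$ time on $O(m+n)$ processors. Its output is always a $(2k-1)$-spanner, and has $O(n^{1+1/k})$ edges with probability at least $\frac12$.
\end{restatable}

The smallest output of $O(\log n)$ parallel runs meets the size bound with high probability. \Cref{tab:results} summarizes the comparison.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Resource} & \textbf{Bound} & \textbf{Stretch} & \textbf{Size} & \textbf{Reference}\\ \hline
Space & $O(\log n)$ & $n-1$ & $n-1$ & \cite{Rei08,NT95}\\ \hline
Space & $O(k\log n)$ & $2k-1$ & $O(kn^{1+1/k})$ & \cite{BS07}$^*$, weighted\\ \hline
Space & $O(\log k\log n)$ & $2k-1$ & $O(n^{1+1/k})$ & \cite{EN19,Sav70}$^*$\\ \hline
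Space & $O(\log n)$ & $2k-1$ & $O(n^{1+1/k})$ & \Cref{thm:unweighted}\\ \hline
Space & $O(\log n)$ & $2k-1$ & $O(n^{1+1/k}\log n)$ & \Cref{thm:weighted}, weighted\\ \hline\hline
EREW time & $O(k\log n)$ & $2k-1$ & $O(n^{1+1/k})$ & \cite{EN19}$^*$\\ \hline
EREW time & $O(\log n)$ & $2k-1$ & $O(n^{1+1/k})$ & \Cref{thm:erew}\\ \hline
\end{tabular}
\caption{Earlier and new bounds. Starred rows are direct simulations of the cited algorithms, with free repeated access to their random bits. The parallel algorithms use $O(m+n)$ processors.}
\label{tab:results}
\end{table}

\paragraph{Related work.}
Our construction uses several known tools. Random shift clustering is due to Miller, Peng and Xu \cite{MPX13} and was applied to spanners in \cite{MPVX15,EN19}. Forster, Gr\"osbacher and de Vos \cite{FGV21} capped the shifts so that the stretch bound always holds, as we do. Dory, Fischer, Khoury and Leitersdorf \cite{DFKL21} contract stars separately for each degree class, and obtain spanners of stretch $O(k)$ in the congested clique. Filtser, Kapralov and Nouri \cite{FKN21} and Biswas et al.\ \cite{BDGMN21} use the fact that a contracted graph has fewer nodes, so that each node can afford more spanner edges, to trade stretch for passes or rounds. What is new here is to spend this surplus on making the edges at contracted nodes \emph{longer}. This limits the number of short walks and costs nothing in stretch.

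A recent preprint \cite{OAI26} proves $\mathsf{L}=\mathsf{BPL}$. We do not use it, and it does not directly apply to the simulations above, which exceed logarithmic space even with free randomness. For general background on spanners see the survey \cite{ABS+20}.

\section{Preliminaries}\label{sec:prelims}
Logarithms are binary, and $[a]=\{1,\dots,a\}$. The input $G=(V,E,w)$ is a simple graph with $V=[n]$ and at least one edge. Weights are positive integers with $\mathrm{poly}(n)$ bits, and we only compare them. In an unweighted graph all weights are $1$. A subgraph $H$ is a $t$-spanner as soon as $d_H(u,v)\le t\cdot w(e)$ for every edge $e=\{u,v\}$. A \emph{half-edge} is a pair $(v,e)$ with $v\in e$. Unspecified ties are broken by name.

\paragraph{Models.}
A logarithmic space algorithm has a read-only input, a write-only output and $O(\log n)$ bits of working memory. A composition of a constant number of such algorithms again runs in logarithmic space. Our EREW PRAM has words of $O(\log n)$ bits. It can sort $N$ items \cite{Col88}, and perform segmented prefix sums, minima and broadcasts on them, in $O(\log N)$ time with $N$ processors.

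\paragraph{Limited independence.}
We use the following standard family of hash functions.
\begin{fact}[\cite{Jof74}]\label{fact:hash}
The values of a uniformly random polynomial of degree at most $4$ over $\mathbb{F}_{2^a}$ are uniform and $5$-wise independent.
\end{fact}
Such a polynomial is described by $5a$ bits and can be evaluated in $O(a)$ space, where the field is constructed by exhaustive search. Keeping $b\le a$ bits of a value gives a uniform element of $[2^b]$.

Our size bounds rest on the next lemma. Each item has a random value and a threshold that rises with time. The lemma counts the items that come within a factor $W$ of their threshold before any item reaches its own.

\begin{lemma}\label{lem:early}
Let $C$ be a finite set, and let $M_c$, $c\in C$, be positive integers with $\sum_c 1/M_c\le1$. Let $h(c)$, $c\in C$, be $5$-wise independent, with $h(c)$ uniform in $[M_c]$. Let $x_{c,t}\ge0$ be fixed reals that are nondecreasing in $t$, where $t$ ranges over a finite totally ordered set. For $W\ge1$, call $c$ \emph{$W$-early} if for some $t$,
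\[
h(c)\le W\cdot x_{c,t}\qquad\text{and}\qquad h(c')>x_{c',t}\ \text{ for all }c'\in C .
\]
Then the expected number of $W$-early elements is at most $43W$.
\end{lemma}
The proof is a dyadic moment argument of the kind used for min-wise hashing \cite{Ind01}, and appears in \Cref{sec:omitted}.

\section{Technical Overview}
For this overview $G$ is unweighted and $q\approx n^{1/k}$.

\paragraph{Spanners from degree-dependent lengths (\Cref{sec:construction}).}
Random shift clustering can be written multiplicatively. Each vertex $c$ draws a number $h(c)$ between $1$ and about $q^k$, and each vertex $v$ joins the center $c$ that minimizes $h(c)\,q^{d(c,v)}$. The clusters have radius below $k$. In expectation only $O(q)$ centers are within a factor $q$ of the minimum at $v$, and keeping one edge for each of them gives the spanner.

The expensive part is finding the minimum. A walk is described by the indices of the edges it takes, which costs $\log\deg(v)$ bits at each visited vertex $v$. If all degrees were $q^{O(1)}$, a walk of $k$ steps would cost $O(\log n)$ bits, and we could try all walks. For general degrees we change the metric. Give the edges at a vertex of degree $q^{\Theta(j)}$ a length of about $j$. A step of length $\ell$ then costs $O(\ell\log q)$ bits, and again every walk of length less than $k$ has a description of $O(\log n)$ bits.

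Longer edges create two problems. To cover an edge of length $j$, a vertex must keep $q^{O(j)}$ edges rather than $O(q)$. Moreover, the stretch may exceed $2k-1$. We solve both by first merging vertices of large degree into small stars. If the degree is $q^{Bj}$ for a large constant $B$, then only about $n/q^{Bj/2}$ stars are needed, and each still has degree $q^{O(j)}$. There are so few stars that each can keep $q^{O(j)}$ edges. For the same reason, each can draw its number $h$ from a range that is smaller by a factor $q^{\Theta(j)}$. The star and its neighbors are then closer to their centers by $\Theta(j)$, which pays for the extra length. With weights, the role of the degree is played by the rank of an edge at its endpoint.

\paragraph{Logarithmic space (\Cref{sec:space}).}
Centers are found by enumerating walks. The analysis needs only $5$-wise independence, so the random choices can be enumerated as well.

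\paragraph{Exclusive-read parallel model (\Cref{sec:erew}).}
The number of bits needed to leave a node is also the time needed to pass a value through a binary tree on its edges. After replacing each node by such a tree, all relevant paths have $O(\log n)$ hops in a network of maximum degree three.

\section{Spanners from Degree-Dependent Lengths}\label{sec:construction}
This section describes the spanner and bounds its stretch and size, independently of the computational model. We may assume $k\le\lceil\log n\rceil$, since at that value $n^{1/k}\le2$ already. Let $q\ge2$ be the smallest power of two with $q^k\ge4n$, and put
\[
M=q^k/2\ge2n,\qquad Q=q^{18}.
\]
By minimality $q<2(4n)^{1/k}$, and therefore
\begin{equation}\label{eq:params}
q=O(n^{1/k}),\qquad k\log Q=O(\log n).
\end{equation}

\subsection{Grouping}
The \emph{rank} of a half-edge $(v,e)$ is the number of edges at $v$ of weight at most $w(e)$. Its \emph{level} is the integer $j\ge0$ such that the rank lies in $[Q^j,Q^{j+1})$. Every level that occurs satisfies $Q^j\le n$, and in particular $j<k$. The half-edges of level $j$ at $v$, if there are any, form the \emph{copy} $(v,j)$. In an unweighted graph all half-edges at $v$ have rank $\deg(v)$, so $v$ has at most one copy.

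Fix a function $g:V\to[M]$, and call a vertex $x$ \emph{$j$-marked} if $g(x)\le M/q^{9j}$. Each copy receives a \emph{root}:
\begin{itemize}
\item The root of $(v,0)$ is $v$.
\item For $j\ge1$, consider the $Q^j$ lightest edges at $v$. If one of them leads to a $j$-marked vertex, take the first such edge, call it a \emph{star edge}, and let its other endpoint be the root of $(v,j)$. Otherwise the root is $v$.
\end{itemize}
For each level $j$ and each vertex $x$, sort the copies of level $j$ with root $x$ by name, and cut the list into blocks of $Q^j$ copies, of which the last may be smaller. These blocks are the \emph{groups}. A group $X$ has a level $j(X)$ and a root $r(X)$, and we name it by its level and its smallest vertex.

Let $\cG$ be the multigraph whose nodes are the groups, in which every edge $e$ of $G$ joins the groups containing its two half-edges. Loops are allowed. If $e$ joins $X$ and $Y$, we define its \emph{length} by
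\[
\ell(e)=1+j(X)+j(Y).
\]
Finally, let $\Phi=\sum_X q^{5j(X)}$, where the sum is over all groups.

\begin{lemma}\label{lem:groups}
The graph $\cG$ has the following properties.
\begin{enumerate}
\item A group $X$ contains at most $Q^{2j(X)+1}$ half-edges.
\item If the half-edge $(v,e)$ lies in $X$, then $v$ is joined to $r(X)$ by at most $j(X)$ star edges, each of weight at most $w(e)$.
\item If the values of $g$ are uniform and pairwise independent, then $\Pr[\Phi\le2n]\ge\frac45$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank of the heaviest half-edge in a copy is at least the number of half-edges in that copy. Hence a copy of level $j$ has fewer than $Q^{j+1}$ half-edges. A group has at most $Q^j$ copies, which proves the first item.

The second item is trivial if $v=r(X)$. Otherwise $j=j(X)\ge1$, and the star edge $\{v,r(X)\}$ is among the $Q^j$ lightest edges at $v$. Since $(v,e)$ has rank at least $Q^j$, this edge has weight at most $w(e)$.

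For the third item fix a level $j\ge1$ that occurs. As $q^{9j}$ divides $M$, each vertex is $j$-marked with probability exactly $q^{-9j}$. A copy of level $j$ examines $q^{18j}$ distinct neighbors. The number of marked ones has mean $q^{9j}$ and variance at most $q^{9j}$, so by Chebyshev's inequality it is zero with probability at most $q^{-9j}$. Every root at level $j$ is either marked or a vertex that found no marked neighbor, so the expected number of roots is at most $2nq^{-9j}$. There are at most $n/Q^j$ full blocks, and at most one further block per root. The expected number of groups of level $j$ is thus at most $3nq^{-9j}$. Consequently, the positive levels contribute to $\Phi$ at most
\[
\sum_{j\ge1}3n\,q^{-4j}\le\frac n5
\]
in expectation. Level $0$ contributes at most $n$, and Markov's inequality completes the proof.
\end{proof}

By the second item, an edge $e$ joining $X$ and $Y$ extends through star edges to a walk in $G$ from $r(X)$ to $r(Y)$. This walk has at most $\ell(e)$ edges, each of weight at most $w(e)$. We call it the \emph{lift} of $e$.

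\subsection{Clustering}
For a group $X$ let $M_X=M/q^{5j(X)}$. This is a positive integer and a power of two. Fix a number $h(X)\in[M_X]$ for each group.

A \emph{threshold} is a number $\tau$ that is the weight of some edge. An unweighted graph has only one threshold. Let $\cG_\tau$ consist of all groups and the edges of weight at most $\tau$. Let $D_\tau$ be the distance in $\cG_\tau$ with respect to the lengths $\ell$, which is infinite between different components. Define
\[
\pi_\tau(X)=\min_{c}\ h(c)\cdot q^{D_\tau(c,X)},
\]
where $c$ ranges over the groups. The \emph{center} $c_\tau(X)$ is the minimizer with the smallest name, and the \emph{depth} of $X$ is $\delta_\tau(X)=D_\tau(c_\tau(X),X)$.

\begin{claim}\label{clm:basic}
For every threshold $\tau$ and group $X$:
\begin{enumerate}
\item If an edge $e$ of $\cG_\tau$ joins $X$ and $Y$, then $\pi_\tau(Y)\le q^{\ell(e)}\pi_\tau(X)$.
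\item $q^{\delta_\tau(X)}\le\pi_\tau(X)\le M_X<q^{k-5j(X)}$. In particular $\delta_\tau(X)\le k-1$.
\item If $\delta_\tau(X)>0$, then some edge $e$ of $\cG_\tau$ joins $X$ to a group $Y$ with $c_\tau(Y)=c_\tau(X)$ and $\delta_\tau(Y)=\delta_\tau(X)-\ell(e)$.
\end{enumerate}
\end{claim}
\begin{proof}
The first item is the triangle inequality. The second holds because all values of $h$ are at least $1$, and $X$ is a candidate for its own center.

For the third, let $c=c_\tau(X)$, and let $e$ be the first edge on a shortest path from $X$ to $c$, leading to $Y$. Suppose that $c'=c_\tau(Y)\ne c$. Then the pair $(h(c')q^{D_\tau(c',Y)},c')$ is lexicographically smaller than $(h(c)q^{D_\tau(c,Y)},c)$. Multiply both first coordinates by $q^{\ell(e)}$. Since $D_\tau(c',X)\le D_\tau(c',Y)+\ell(e)$ and $D_\tau(c,X)=D_\tau(c,Y)+\ell(e)$, the group $X$ also prefers $c'$ to $c$, a contradiction.
\end{proof}

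We call an edge as in the third item a \emph{$\tau$-parent edge} of $X$.

Next we assign to each edge $e$ an owner and a label. Let $\tau=w(e)$. The \emph{owner} of $e$ is its end in $\cG$ of larger level, and if the levels are equal, the end with the larger value of $\pi_\tau$. The \emph{label} of $e$ is $c_\tau(Y)$, where $Y$ is the other end. For a loop, both ends are the same group. The spanner is defined in \Cref{alg:spanner}.

\begin{algorithm}[t]
\caption{\texttt{Spanner}$(G,k,g,h)$}\label{alg:spanner}
\DontPrintSemicolon
\SetKwInOut{Input}{input}\SetKwInOut{Output}{output}
\Input{Graph $G$, parameter $k$, functions $g$ and $h$}
\Output{A $(2k-1)$-spanner $H$ of $G$}
\BlankLine
Form the groups using $g$, and let $H$ be the set of star edges\;
\ForEach{group $X$}{
  \ForEach{pair $(c,d)$ with $d>0$ that equals $(c_\tau(X),\delta_\tau(X))$ for some $\tau$}{
    For the least such $\tau$, add to $H$ the first $\tau$-parent edge of $X$\label{line:tree}\;
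  }
  \ForEach{label $c$ of an edge owned by $X$}{
    Add to $H$ the lightest edge with owner $X$ and label $c$\label{line:cross}\;
  }
}
\Return $H$\;
\end{algorithm}

\subsection{Stretch}
\begin{lemma}\label{lem:stretch}
For every choice of $g$ and $h$, the output $H$ of \Cref{alg:spanner} is a $(2k-1)$-spanner of $G$.
\end{lemma}
\begin{proof}
Call a walk \emph{$\tau$-light} if all its edges belong to $H$ and have weight at most $\tau$. We first connect each group to its center.

\begin{claim}\label{clm:center}
For all $X$ and $\tau$ there is a $\tau$-light walk from $r(X)$ to $r(c_\tau(X))$ with at most $\delta_\tau(X)$ edges.
\end{claim}
\begin{proof}[Proof of \Cref{clm:center}]
We use induction on $d=\delta_\tau(X)$, for all thresholds together. Let $c=c_\tau(X)$. If $d=0$ then $c=X$. Otherwise, for the pair $(c,d)$, line~\ref{line:tree} added a $\tau'$-parent edge $e$ of $X$, for some $\tau'\le\tau$. Its other end $Y$ has $c_{\tau'}(Y)=c$ and $\delta_{\tau'}(Y)=d-\ell(e)<d$. Take the lift of $e$, followed by the walk given by the induction hypothesis for $Y$ and $\tau'$.
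\end{proof}

Now fix an edge $e=\{u,v\}$ and let $\tau=w(e)$. Suppose that its owner $X$ contains $(u,e)$ and that its other end $Y$ contains $(v,e)$. Write $j=j(X)$ and $c=c_\tau(Y)$. Line~\ref{line:cross} added an edge $e'$ with owner $X$, label $c$ and weight $\tau'\le\tau$. Let $Y'$ be its other end, so that $c_{\tau'}(Y')=c$. By the choice of owners, $j(Y)\le j$ and $j(Y')\le j$. Hence $\ell(e)$ and $\ell(e')$ are at most $1+2j$. Consider the walk
\[
u\ \to\ r(X)\ \to\ r(Y')\ \to\ r(c)\ \to\ r(Y)\ \to\ v .
\]
Its first and last parts come from \Cref{lem:groups}, the second part is the lift of $e'$, and the other two come from \Cref{clm:center}. The walk is $\tau$-light, and its number of edges is at most
\begin{equation}\label{eq:hops}
j+\ell(e')+\delta_{\tau'}(Y')+\delta_\tau(Y)+j\ \le\ 1+4j+\delta_{\tau'}(Y')+\delta_\tau(Y).
\end{equation}
If $j=0$, this is at most $2k-1$, as all depths are at most $k-1$. If $j\ge1$, then \Cref{clm:basic} gives
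\[
q^{\delta_\tau(Y)}\le\pi_\tau(Y)\le q^{1+2j}\,\pi_\tau(X)<q^{k+1-3j},
\]
so $\delta_\tau(Y)\le k-3j$. The same argument with $e'$ and $\tau'$ gives $\delta_{\tau'}(Y')\le k-3j$. Thus \eqref{eq:hops} is at most $2k+1-2j\le2k-1$. In both cases $d_H(u,v)\le(2k-1)\,w(e)$.
\end{proof}

\subsection{Size}
\begin{lemma}\label{lem:size}
Fix $g$ such that $\Phi\le2n$. Let the values $h(X)$ be $5$-wise independent, with $h(X)$ uniform in $[M_X]$. Then $\E|H|=O(n^{1+1/k})$ if $G$ is unweighted, and $\E|H|=O(n^{1+1/k}\log n)$ in general.
\end{lemma}
\begin{proof}
For a group $X$ put $W_X=q^{1+5j(X)}$. Let $R(X)$ be the set of pairs $(c,d)$ such that, for some threshold $\tau$,
\begin{equation}\label{eq:relevant}
d=D_\tau(c,X)\qquad\text{and}\qquad h(c)\,q^{d}\le W_X\cdot\pi_\tau(X).
\end{equation}

\begin{claim}\label{clm:charge}
\Cref{alg:spanner} adds at most $2|R(X)|$ edges on behalf of $X$.
\end{claim}
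\begin{proof}[Proof of \Cref{clm:charge}]
Each pair handled in line~\ref{line:tree} belongs to $R(X)$. For line~\ref{line:cross}, consider an edge $e$ of weight $\tau$ with owner $X$, other end $Y$ and label $c=c_\tau(Y)$. By the triangle inequality,
\[
h(c)\,q^{D_\tau(c,X)}\le q^{\ell(e)}\,\pi_\tau(Y).
\]
If $j(X)=0$, then $\ell(e)=1$ and $\pi_\tau(Y)\le\pi_\tau(X)$ by the choice of the owner. The right side is then at most $q\,\pi_\tau(X)$. If $j(X)\ge1$, then by \Cref{clm:basic} the right side is at most $q^{2\ell(e)}\pi_\tau(X)$, and $2\ell(e)\le2+4j(X)\le1+5j(X)$. So every such label is the first coordinate of a pair in $R(X)$.
\end{proof}

We have $\sum_X1/M_X=\Phi/M\le1$, and the distances $D_\tau$ do not depend on $h$. We may therefore bound $|R(X)|$ by \Cref{lem:early}, with the convention $q^{-\infty}=0$.

\paragraph{Unweighted graphs:}
There is one threshold, which we omit from the notation. Set $x_{c,t}=2^t q^{-D(c,X)}$ for $t=-1,0,\dots,\log M$. Since $1\le\pi(X)\le M$, some $t$ in this range satisfies $2^t<\pi(X)\le2^{t+1}$. For this $t$ we have $h(c')>x_{c',t}$ for all $c'$, while every $(c,d)\in R(X)$ has $h(c)\le2W_X\,x_{c,t}$. So all these $c$ are $2W_X$-early, and $\E|R(X)|\le86W_X$. There are at most $n$ star edges. By \Cref{clm:charge} and \eqref{eq:params},
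\[
\E|H|\le n+172\sum_XW_X=n+172\,q\,\Phi=O(n^{1+1/k}).
\]

\paragraph{Weighted graphs:}
Every $(c,d)\in R(X)$ satisfies $1\le h(c)q^d\le W_XM_X=qM$. Cover this range by $O(\log n)$ intervals $(\theta,2\theta]$, and fix one of them. As $q\ge2$, the pairs with $h(c)q^d\in(\theta,2\theta]$ have distinct first coordinates. Set
\[
x_{c,\tau}=\frac{\theta}{W_X}\cdot q^{-D_\tau(c,X)},
\]
which is nondecreasing in $\tau$. Take a pair $(c,d)\in R(X)$ whose value $h(c)q^d$ lies in the interval, and let $\tau$ be as in \eqref{eq:relevant}. Then $\pi_\tau(X)>\theta/W_X$, which means that $h(c')>x_{c',\tau}$ for all $c'$. Also $h(c)\le2\theta q^{-d}=2W_X\,x_{c,\tau}$. So $c$ is $2W_X$-early, and the interval contributes at most $86W_X$ to $\E|R(X)|$. There are at most $nk$ star edges, and hence
\[
\E|H|\le nk+O(\log n)\cdot q\,\Phi=O(n^{1+1/k}\log n).\qedhere
\]
\end{proof}

\section{Logarithmic Space}\label{sec:space}
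Distances enter the construction only through $\pi_\tau$, $c_\tau$ and $\delta_\tau$. We first show how to compute these, and then remove the randomness.

\subsection{Enumerating walks}
\begin{lemma}\label{lem:walks}
Given $\cG$, the values $h$, a threshold $\tau$ and a group $X$, one can compute $\pi_\tau(X)$, $c_\tau(X)$ and $\delta_\tau(X)$ in $O(\log n)$ space.
\end{lemma}
\begin{proof}
Go over all binary strings of length $2k\log Q$, which is $O(\log n)$ by \eqref{eq:params}. Decode each string as a walk from $X$. At a group $Z$, read the next $(2j(Z)+1)\log Q$ bits as the index of a half-edge of $Z$, and cross the corresponding edge. By \Cref{lem:groups} every half-edge has an index. Stop instead of crossing if too few bits remain, if the index is unused, if the edge is heavier than $\tau$, or if the total length would exceed $k-1$. Each prefix of the walk, including the empty one, ends at some group $c$ and has some length $d$. It yields the candidate $(h(c)q^d,c)$. We keep the lexicographically smallest candidate, together with its $d$.

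Every candidate has $d\ge D_\tau(c,X)$, so none is smaller than $(\pi_\tau(X),c_\tau(X))$. Conversely, a shortest path from $X$ to $c_\tau(X)$ in $\cG_\tau$ has length at most $k-1$ by \Cref{clm:basic}. Leaving a group $Z$ along an edge $e$ takes
\[
(2j(Z)+1)\log Q\ \le\ 2\,\ell(e)\log Q
\]
bits. The whole path is therefore encoded by a prefix of one of our strings, and the smallest candidate is the correct one.

The algorithm stores the current string, a position in it, the current group, the current length and the best candidate. Each takes $O(\log n)$ bits. The threshold is represented by the name of an edge of weight $\tau$.
\end{proof}

\subsection{Algorithms}
\thmUnweighted*
\thmWeighted*
\begin{proof}[Proof of \Cref{thm:unweighted,thm:weighted}]
Use \Cref{fact:hash} with $a=\lceil\log(Mk)\rceil=O(\log n)$. The field has enough elements to name all vertices and all groups, and enough bits to produce values in $[M]$ and in each $[M_X]$. We describe $g$ by one polynomial and $h$ by another.

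Given $g$, the graph $\cG$ is computable in logarithmic space. Ranks are obtained by counting, roots by scanning the lightest edges at a vertex, and blocks by counting the earlier copies with the same level and root. The number $\Phi$ is polynomially bounded and is computed by summation. We try all polynomials for $g$ until $\Phi\le2n$. \Cref{lem:groups} guarantees that one succeeds.

Given also $h$, we can decide in logarithmic space whether an edge belongs to $H$. Indeed, the conditions in lines~\ref{line:tree} and~\ref{line:cross} are tested by a constant number of nested loops over groups, edges and thresholds, with calls to \Cref{lem:walks}. So we can compute $|H|$. We try all polynomials for $h$, and output the spanner of one that minimizes $|H|$. Its size is at most the expectation in \Cref{lem:size}, and its stretch is at most $2k-1$ by \Cref{lem:stretch}.
\end{proof}

\subsection{Ultra-sparse spanners}
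It is standard to pass from linear size to $n+O(n/t)$ edges by contracting pieces of a spanning forest (see, e.g., \cite{BEG+22}). We give a version that runs in logarithmic space.

\corUltra*
\begin{proof}
Compute a spanning forest $F$ \cite{Rei08,NT95} and an Euler tour of each of its trees \cite{CM87}, both in logarithmic space. Cut each tour into segments of $t$ consecutive visits, and assign every vertex to the segment of its first visit. This partitions $V$ into parts, and two vertices of one part are at distance at most $t$ in $F$. Contract the parts, and remove loops, repeated edges and isolated nodes.

The tour of a tree with $s$ vertices has fewer than $2s$ visits. If $2s\le t$, the tree becomes an isolated node. Otherwise it gives at most $\lceil2s/t\rceil\le4s/t$ nodes. So the contracted graph has at most $4n/t$ nodes. Apply \Cref{thm:unweighted} to it with $k=\lceil\log n\rceil$, and add to $F$ one original edge for each of the $O(n/t)$ selected edges.

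The endpoints of any edge of $G$ are now connected through at most $2k-1$ added edges and at most $2k$ paths of $F$, each of length at most $t$. The stretch is therefore $O(t\log n)$.
\end{proof}

\section{Exclusive-Read Parallel Model}\label{sec:erew}
In the parallel model we compute all centers at once, by propagating values through a network of bounded degree.

\thmErew*
\begin{proof}
Choose all values of $g$, and later of $h$, independently and uniformly, and run \Cref{alg:spanner}. The output is a $(2k-1)$-spanner by \Cref{lem:stretch}. With probability at least $\frac45$ we have $\Phi\le2n$. For every such $g$, with probability at least $\frac34$ the size is at most four times the bound of \Cref{lem:size}. Both events occur with probability at least $\frac35$. It remains to implement the algorithm. There is one threshold, which we omit from the notation.

\paragraph{Forming the groups:}
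Sort the half-edges by vertex, and compute degrees, levels and positions by prefix sums. Broadcast $g(v)$ to the half-edges at $v$, and let the two halves of each edge exchange these values. A segmented minimum now finds the root of each vertex. Sorting the vertices by level, root and name gives the groups, and one more sort collects the half-edges of each group. This is a constant number of operations, each taking $O(\log n)$ time on $O(m+n)$ processors.

\paragraph{Finding the centers:}
Replace each group $X$ by a balanced binary tree whose leaves are its half-edges. By \Cref{lem:groups} the tree has height at most $(2j(X)+1)\log Q$. Links inside the trees have length $0$. For each edge $e$, join its two leaves by a link of length $\ell(e)$. The resulting network has $O(m)$ nodes and maximum degree three.

Every network node holds a pair. Initially the top node of the tree of $X$ holds $(h(X),X)$, and all other nodes hold $\infty$. In one round, a node holding $(p,c)$ sends $(p\,q^{\ell},c)$ over each incident link of length $\ell$. Each node then keeps the lexicographic minimum of its own pair and those it received, ignoring pairs whose first coordinate exceeds $M$. With a separate memory cell for each direction of each link, a round takes constant time and all accesses are exclusive.

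Any finite pair held in the tree of $X$ has the form $(h(c)q^d,c)$, where $d$ is the length of a walk from $c$ to $X$ in $\cG$. It is therefore at least $(\pi(X),c(X))$. On the other hand, consider a shortest path from $c(X)$ to $X$, which has length at most $k-1$. An edge $e$ of this path, joining $Z$ and $Z'$, corresponds to a walk between the top nodes of their trees with at most
\[
(2j(Z)+1)\log Q+1+(2j(Z')+1)\log Q\ \le\ 3\,\ell(e)\log Q
\]
links. The value sent by $c(X)$ never exceeds $\pi(X)\le M$ along the path. Hence after $3k\log Q=O(\log n)$ rounds, the top node of every group $X$ holds $(\pi(X),c(X))$.

\paragraph{Selecting the edges:}
Broadcast these pairs to the half-edges and exchange them across the edges. Each edge can then determine its owner and label. An edge $e$ joining $X$ and $Y$ is a parent edge of $X$ exactly when $c(Y)=c(X)$ and $\pi(X)=q^{\ell(e)}\pi(Y)$. A segmented minimum selects the first parent edge of each group. Sorting by owner and label selects the edges of line~\ref{line:cross}. These steps also take $O(\log n)$ time.
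\end{proof}

{\small
\begin{thebibliography}{BDGMN21}
\bibitem[ABS+20]{ABS+20} R. Ahmed, G. Bodwin, F. D. Sahneh, K. Hamm, M. J. Latifi Jebelli, S. Kobourov and R. Spence. Graph spanners: A tutorial review. \emph{Computer Science Review}, 37:100253, 2020.
\bibitem[ADDJS93]{ADDJS93} I. Alth\"ofer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry}, 9, 1993.
\bibitem[BDGMN21]{BDGMN21} A. S. Biswas, M. Dory, M. Ghaffari, S. Mitrovi\'c and Y. Nazari. Massively parallel algorithms for distance approximation and spanners. In \emph{SPAA}, 2021.
\bibitem[BEG+22]{BEG+22} M. Bezdrighin, M. Elkin, M. Ghaffari, C. Grunau, B. Haeupler, S. Ilchi and V. Rozho\v{n}. Deterministic distributed sparse and ultra-sparse spanners and connectivity certificates. In \emph{SPAA}, 2022. arXiv:2204.14086.
\bibitem[BS07]{BS07} S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. \emph{Random Structures \& Algorithms}, 30(4), 2007.
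\bibitem[CHL01]{CHL01} K. W. Chong, Y. Han and T. W. Lam. Concurrent threads and optimal parallel minimum spanning trees algorithm. \emph{Journal of the ACM}, 48(2), 2001.
\bibitem[CM87]{CM87} S. A. Cook and P. McKenzie. Problems complete for deterministic logarithmic space. \emph{Journal of Algorithms}, 8(3), 1987.
\bibitem[Col88]{Col88} R. Cole. Parallel merge sort. \emph{SIAM Journal on Computing}, 17(4), 1988.
\bibitem[DFKL21]{DFKL21} M. Dory, O. Fischer, S. Khoury and D. Leitersdorf. Constant-round spanners and shortest paths in congested clique and MPC. In \emph{PODC}, 2021.
\bibitem[DMVZ20]{DMVZ20} D. Doron, J. Murtagh, S. Vadhan and D. Zuckerman. Spectral sparsification via bounded-independence sampling. In \emph{ICALP}, 2020.
\bibitem[EN19]{EN19} M. Elkin and O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. \emph{ACM Transactions on Algorithms}, 15(1), 2019. arXiv:1607.08337.
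\bibitem[FGV21]{FGV21} S. Forster, M. Gr\"osbacher and T. de Vos. An improved random shift algorithm for spanners and low diameter decompositions. In \emph{OPODIS}, 2021.
\bibitem[FKN21]{FKN21} A. Filtser, M. Kapralov and N. Nouri. Graph spanners by sketching in dynamic streams and the simultaneous communication model. In \emph{SODA}, 2021.
\bibitem[HZ01]{HZ01} S. Halperin and U. Zwick. Optimal randomized EREW PRAM algorithms for finding spanning forests. \emph{Journal of Algorithms}, 39(1), 2001.
\bibitem[Ind01]{Ind01} P. Indyk. A small approximately min-wise independent family of hash functions. \emph{Journal of Algorithms}, 38(1), 2001.
\bibitem[Jof74]{Jof74} A. Joffe. On a set of almost deterministic $k$-independent random variables. \emph{Annals of Probability}, 2(1), 1974.
\bibitem[MPVX15]{MPVX15} G. L. Miller, R. Peng, A. Vladu and S. C. Xu. Improved parallel algorithms for spanners and hopsets. In \emph{SPAA}, 2015.
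\bibitem[MPX13]{MPX13} G. L. Miller, R. Peng and S. C. Xu. Parallel graph decompositions using random shifts. In \emph{SPAA}, 2013.
\bibitem[MRSV17]{MRSV17} J. Murtagh, O. Reingold, A. Sidford and S. Vadhan. Derandomization beyond connectivity: Undirected Laplacian systems in nearly logarithmic space. In \emph{FOCS}, 2017. arXiv:1708.04634.
\bibitem[NT95]{NT95} N. Nisan and A. Ta-Shma. Symmetric logspace is closed under complement. In \emph{STOC}, 1995.
\bibitem[OAI26]{OAI26} OpenAI. Exact derandomization of logarithmic space: $\mathsf{L}=\mathsf{RL}=\mathsf{BPL}$. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem[PS89]{PS89} D. Peleg and A. A. Sch\"affer. Graph spanners. \emph{Journal of Graph Theory}, 13(1), 1989.
\bibitem[Rei08]{Rei08} O. Reingold. Undirected connectivity in log-space. \emph{Journal of the ACM}, 55(4), 2008.
\bibitem[Sav70]{Sav70} W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{Journal of Computer and System Sciences}, 4(2), 1970.
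\bibitem[Tan07]{Tan07} T. Tantau. Logspace optimization problems and their approximability properties. \emph{Theory of Computing Systems}, 41(2), 2007.
\end{thebibliography}
}

\appendix
\section{Omitted Proofs}\label{sec:omitted}
\begin{proof}[Proof of \Cref{lem:early}]
Let $\mu_t=\sum_c\Pr[h(c)\le x_{c,t}]$, which is nondecreasing in $t$. For every $x\ge0$,
\[
\Pr[h(c)\le Wx]\ \le\ W\left(\Pr[h(c)\le x]+\frac1{M_c}\right).
\]
Indeed, if $x\ge M_c$ the right side exceeds $1$, and otherwise it equals $W(\lfloor x\rfloor+1)/M_c\ge Wx/M_c$. Summing over $c$ gives
\begin{equation}\label{eq:window}
\sum_c\Pr[h(c)\le Wx_{c,t}]\ \le\ W(\mu_t+1).
\end{equation}

We also need a tail bound. Let $S$ be a sum of $4$-wise independent indicator variables, with mean $\nu\ge1$. Expanding the fourth power gives $\E(S-\nu)^4\le\nu+3\nu^2\le4\nu^2$, and hence
\begin{equation}\label{eq:fourth}
\Pr[S=0]\ \le\ 4/\nu^2 .
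\end{equation}

Partition the indices $t$ into $I_0=\{t:\mu_t<2\}$ and $I_i=\{t:2^i\le\mu_t<2^{i+1}\}$ for $i\ge1$. For a nonempty $I_i$, let $a_i$ and $b_i$ be its first and last elements. Let $N_i$ be the number of elements $c$ that are $W$-early by virtue of some $t\in I_i$. By monotonicity, each such $c$ satisfies
\[
h(c)\le Wx_{c,b_i}\qquad\text{and}\qquad h(c')>x_{c',a_i}\ \text{ for all }c'\ne c .
\]
The first condition and \eqref{eq:window} give $\E N_0\le3W$.

Now let $i\ge1$, and condition on the value of $h(c)$. The other values remain $4$-wise independent with the same marginals. The number of $c'\ne c$ with $h(c')\le x_{c',a_i}$ has mean at least $2^i-1\ge2^{i-1}$. By \eqref{eq:fourth}, the second condition has conditional probability at most $16\cdot4^{-i}$. Together with \eqref{eq:window},
\[
\E N_i\ \le\ W(2^{i+1}+1)\cdot16\cdot4^{-i}\ \le\ 40W\cdot2^{-i}.
\]
The expected number of $W$-early elements is therefore at most $3W+40W=43W$.
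\end{proof}

\end{document}
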